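\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Dynamics without Motifs: The Onset of Collective Activity in Sparse Inhibitory Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The onset of activity in random inhibitory neural networks has been attributed to small
oscillating subnetworks, or dynamical motifs. We prove that large networks become collectively
active without them once the mean number $c$ of inputs per neuron exceeds $e$. For a steep enough
response and any initial state independent of the wiring, a positive fraction of the neurons is in
motion at all times in the large-network limit. For the parameters of the original motif study this
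holds when $2.72\le c\le 8$. In the active phase, either the population statistics never settle, or
rewiring an arbitrarily small fraction of the links changes the trajectory by a finite amount. The
method also proves a predicted phase of extensive fluctuations in strongly competitive
Lotka-Volterra communities.
\end{abstract}

\maketitle

Neural circuits, genetic regulatory systems and ecological communities can stay in motion without
any time-dependent drive. A basic task is to predict from their wiring when this happens. For
densely connected random networks the answer is supplied by mean-field theory~\cite{SCS}. Much less
is established for sparse networks, in which each element receives a few strong inputs.

The difficulty is that the input to a node of a sparse network is not Gaussian. The mean-field
equation becomes an equation for a probability measure on whole trajectories, and its fluctuating
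solutions have been explored numerically~\cite{Metz,MetzPC}. Linear stability does not settle the
question either, since an equilibrium in which all neurons are saturated is stable at any
connectivity. One has to decide whether the dynamics can reach an equilibrium.

Zhigulin~\cite{Zhigulin}, building on the notion of network motifs~\cite{Milo}, explained the
transitions in simulated 200-neuron networks by the appearance of small periodic and chaotic
subnetworks. Marcus, Turner and Bunin~\cite{MTB} later found, for Lotka-Volterra communities, that
oscillations confined to short odd loops give way to extensive fluctuations at mean degree $e$. They
obtained this value by replacing the differential equations with a stochastic binary model, and
supported it with simulations. Fixed points of the binary model were counted in~\cite{MTBD}. The
same number marks the failure of leaf removal~\cite{KS} and the onset of draws in games on random
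trees~\cite{HM}. These results do not exclude that the continuous system comes to rest with many
nodes at intermediate values, or that it slows down indefinitely. In this Letter we exclude both,
by a proof that applies to the deterministic equations themselves. To our knowledge this is the
first proof that these networks have an extensively active phase. We also show that asynchronous
activity in this phase depends sensitively on the wiring.

Consider $N$ neurons with states $x_i\in[0,1]$ obeying
\be
\frac{dx_i}{dt}=-x_i+\phi(h_i),\qquad h_i=\sum_j G_{ij}x_j .
\label{model}
\ee
Here $G$ is the adjacency matrix of a directed Erd\H{o}s-R\'enyi (ER) graph with link probability
$p=c/N$. The response $\phi:[0,\infty)\to[0,1]$ is non-increasing, with $\phi(0)>0$ and Lipschitz
constant $L$. The model of~\cite{Zhigulin} is
\be
\phi(h)=\left[1+e^{g(wh-\sigma)}\right]^{-1},
\label{logistic}
\ee
with the {\em original parameters} $g=20$, $w=5$, $\sigma=0.5$. We call a neuron {\em
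$\eta$-active} at time $t$ if its maximum and minimum over $[t,t+1]$ differ by more than $\eta$.

As $N\to\infty$, the network upstream of a typical neuron becomes a random tree $T$. Each node has
an independent Poisson($c$) number of inputs and carries an independent initial value, drawn from a
common but arbitrary law. Dynamics converges along with the graph~\cite{ORS,LRW}, for the following
reason. Suppose that two networks share a tree of depth $d$, with its initial values, upstream of a
root $o$, and let $n_d$ be the number of nodes at depth $d$. Iterating
$|\Delta x_i(t)|\le L\int_0^t\sum_jG_{ij}|\Delta x_j|\,dt'$ gives
\be
|\Delta x_o(t)|\le n_d\,\frac{(Lt)^d}{d!},\qquad \EE n_d=c^d .
\label{local}
\ee
Solutions on truncations of $T$ therefore converge. Their limit $x_o(t)$ is a measurable function
of $T$, and the trajectory of each input is the same function of its own subtree. Probabilities for
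the root are the large-$N$ limits of fractions of neurons.

For $c>e$ put $\Lambda=\min(1,\ln c-1)$ and
\be
\epsilon=10^{-10}\Lambda^4c^{-3}e^{-2c},\qquad \delta=\frac{\epsilon}{2(1+c)} .
\label{eps}
\ee
Let $K\ge2$ be an integer such that a node has more than $K$ inputs with probability at most
$\epsilon/2$. We say that $\phi$ is {\em switching} if, for some such $K$, there are positive
numbers $\theta,\Theta,\eta$ with $\theta+5K\eta<\Theta\le2\theta$ such that
\be
\phi(\theta+4K\eta)\ge\Theta+2\eta,\qquad \phi(\Theta-K\eta)\le\eta ,
\label{switch}
\ee
and, in addition,
\be
c\le8\qquad\mbox{or}\qquad \Theta/\theta\le K/(K-1).
\label{range}
\ee

For any $c>e$ and $0<\sigma<w$, the response (\ref{logistic}) is switching at all large gains. To
see this, take $\theta<\sigma/w<\Theta$ close together, then $\eta$ small, and then $g$ large. With
the original parameters it is switching whenever $2.72\le c\le8$. Here we take $\theta=0.105$,
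$\Theta=0.21$, $K=80$ and $\eta=2\cdot10^{-5}$. Then $\phi(0.1114)>0.24$ and
$\phi(0.2084)<e^{-10.84}<\eta$. The Poisson tail is at most $(ce/K)^K<10^{-45}$, while
$\epsilon>10^{-33}$. This range of $c$ contains both transitions reported in~\cite{Zhigulin}, near
$c=3$ and $c=5$. Our results are as follows.

(I) {\em Let $c>e$ and let $\phi$ be switching. For every initial law and every $t\ge0$, the root is
$\eta$-active with probability at least $\delta$. Moreover, there is $\kappa>0$ with the following
property. For any initial state chosen independently of $G$, with probability tending to one as
$N\to\infty$, at least $\delta N/2$ neurons are $(\eta/2)$-active at every time $t\le\kappa\ln N$.}

(II) {\em If $c\le e$ and the response saturates, in the sense that $\phi(\phi(0))=0$, then $x_o(t)$
converges almost surely. For the original parameters and $c\le2.718$, the root eventually stays in
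an interval of length $10^{-7}$, except with probability less than $\exp(-10^{30})$.}

Statement (I) is the main result. Statement (II) adapts the standard leaf-removal
argument~\cite{KS,HM} and shows that (I) is sharp. For example, for $\phi(h)=\max(1-wh,0)$ with
$w>2$ the onset is exactly at $c=e$. The same is true for the original response if its tail is
removed by replacing $\phi$ with $\max(\phi-\phi(0.2),0)$, a change of less than $5\cdot10^{-5}$.
In the first case take $\theta$ just below $(w-1)/w^2$, $\Theta$ just above $1/w$, and $\eta$ small.
In the second keep $\theta$ and $\Theta$ as above and take $K\eta=10^{-3}$.

We now explain why the network cannot come to rest. Whatever the history, the state of the root is
a function of its upstream tree. We show that no such function can satisfy the equilibrium
conditions, even approximately. Let $Y\in[0,\Theta]$ be any measurable function of $T$. Let $Y_j$ be
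its values on the subtrees of the inputs of the root, and let $S=\sum_jY_j$. Call the root {\em
good} if it has at most $K$ inputs and
\be
S\le\theta\ \Rightarrow\ Y=\Theta,\qquad S\ge\Theta\ \Rightarrow\ Y=0 ,
\label{rule}
\ee
and {\em bad} otherwise. Nothing is required when $\theta<S<\Theta$, much as in approximate
equilibria of threshold games~\cite{PP}. We claim that if $c>e$, $\theta<\Theta\le2\theta$ and
(\ref{range}) holds, then for every $Y$
\be
\PP(\mbox{the root is bad})>\epsilon .
\label{claim}
\ee

Let us first deduce (I) from (\ref{claim}). Put $Y=0$ if $x_o(t)\le3\eta$, and
$Y=\min(x_o(t),\Theta)$ otherwise. Suppose that the root has at most $K$ inputs and that neither it
nor any input is $\eta$-active at time $t$. Integrating (\ref{model}) gives
\be
\Big|x_o(t)-\int_t^{t+1}\phi(h_o)\,dt'\Big|\le2\eta .
\ee
If $S\le\theta$, then $h_o\le\theta+4K\eta$ throughout the interval, so $x_o(t)\ge\Theta$ by
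(\ref{switch}). If $S\ge\Theta$, then $h_o\ge\Theta-K\eta$ throughout, so $x_o(t)\le3\eta$. The root
is therefore good. If $P_t$ is the probability of being $\eta$-active, the mean number of active
inputs is $cP_t$. Hence $\epsilon<(1+c)P_t+\epsilon/2$, that is, $P_t>\delta$.

For finite $N$, condition on the initial state and use its empirical distribution as the initial
law. Take $d=\lfloor\ln N/(4\ln c)\rfloor$. The upstream neighborhoods of depth $d$ of two random
neurons can be coupled to two independent trees, with failure probability
$O(c^{2d}/N)=O(N^{-1/2})$. This accounts for repeated vertices and for the Poisson approximation of
the degrees. For $t+1\le d/(e^2cL)$, the mean error (\ref{local}) on $[t,t+1]$ is at most $e^{-d}$.
Let $\psi$ rise linearly from $0$ at $\eta/2$ to $1$ at $\eta$ and be constant elsewhere. Let $F(t)$
be the network average of $\psi(\max x_i-\min x_i)$, the extrema being taken over $[t,t+1]$. The
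coupling gives $\EE F(t)\ge\delta-O(N^{-\kappa'})$ and ${\rm Var}\,F(t)=O(N^{-\kappa'})$ for some
$\kappa'>0$. Since $|dx_i/dt|\le1$, the function $F$ is Lipschitz uniformly in $N$. Chebyshev's
inequality on a grid of $O(\ln N)$ times completes the deduction of (I).

To prove (\ref{claim}) we compare two copies of the network. This combines the distance recursion
of Derrida and Pomeau~\cite{DP}, used for the binary model in~\cite{MTB}, with the interpolation
behind the overlap gap method of Gamarnik and Sudan~\cite{GS}. The claim may be viewed as a robust
form of non-endogeny in the sense of~\cite{AB}.

Given $\rho\in[0,1]$, construct $T'$ from $T$ as follows. Delete each link independently with
probability $\rho$, together with everything upstream of it. Then give each remaining node a
Poisson($c\rho$) number of new inputs with independent subtrees. The trees $T$ and $T'$ have the same
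law and are exchangeable. The root has Poisson($c(1-\rho)$) shared inputs, each carrying an
independent copy of the pair $(T,T')$, and Poisson($c\rho$) private inputs in each tree. Primes will
denote quantities evaluated on $T'$. For bounded $f_1$ and $f_2$, the average $\EE f_1(T)f_2(T')$ is
continuous in $\rho$. This is clear for functions of finitely many generations. The general case
follows by $L^2$ approximation, which is uniform in $\rho$ because the marginal laws are fixed.

Suppose now that the root is bad with probability at most $\epsilon$. Call a node {\em strong} if
$Y=\Theta$, {\em weak} if $0<Y<\Theta$, and {\em faint} if $0<Y\le\theta$, so that faint nodes are
also weak. Denote the probabilities of these events by $a$, $b$ and $b_0$. With
$\alpha=\PP(S\le\theta)$ and $\tau=\PP(\theta<S<\Theta)$, rule (\ref{rule}) gives
\be
\alpha\le a+\epsilon,\qquad b\le\tau+\epsilon .
\label{basic}
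\ee
We reach a contradiction in three steps. The first shows that $c\alpha$ cannot be much larger than
one. The second shows that weak nodes can then sustain themselves in only one marginal way. The
third rules out this marginal state.

In the first step, let $m=\PP(Y=\Theta,Y'=0)\le a$. The number of inputs that are strong in $T$, but
zero or absent in $T'$, is Poisson with mean $\mu=c[(1-\rho)m+\rho a]\ge cm$. It is independent of
$S'$, which is determined by inputs of other types. If there is such an input, if $S'\le\theta$, and
if both roots are good, then $Y=0$ and $Y'=\Theta$. By exchangeability,
\be
c\alpha\,(1-e^{-\mu})\le cm+2c\epsilon\le\mu+2c\epsilon .
\label{gap}
\ee
As $\rho$ goes from $0$ to $1$, $\mu$ moves continuously from $0$ to $ca$. The outer inequality in
(\ref{gap}) thus holds for every $\mu\in[0,ca]$, and by (\ref{basic}) it also holds for $\mu>ca$.
Taking $\mu=\sqrt{2c\epsilon}$ and using $1-e^{-\mu}\ge\mu/(1+\mu)$, we find
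\be
c\alpha\le(1+\sqrt{2c\epsilon})^2\le1+\gamma,\qquad\gamma=3\sqrt{c\epsilon}.
\label{alpha}
\ee

In the second step, we put $\beta=cb$ and prove that
\be
\tau+\tfrac{1}{25}\,e^{-c}\,cb_0\le\beta\alpha+\epsilon .
\label{window}
\ee
This is trivial if $b=0$. Otherwise, let $u_k$ be the probability that the sum of $k$ independent
weak values is at most $\theta$, and $v_k$ the probability that it lies in $(\theta,\Theta)$. The
probability of having $k$ weak inputs and no strong one is $\pi_k=e^{-c(a+b)}\beta^k/k!$. Thus
\be
\alpha=\sum_{k\ge0}\pi_ku_k,\qquad\tau=\sum_{k\ge1}\pi_kv_k ,
\ee
where $u_0=1$, $v_1=1-u_1$ and $\pi_1u_1\ge e^{-c}cb_0$.

Suppose that $\Theta/\theta\le K/(K-1)$. If $k\le K$ terms sum to less than $\Theta$, removing the
largest leaves at most $\theta$. Hence $v_k\le ku_{k-1}$ for $2\le k\le K$. Since
$k\pi_k=\beta\pi_{k-1}$ and $\sum_{k>K}\pi_k\le\epsilon$, we get
$\tau\le\beta\alpha-\pi_1u_1+\epsilon$, which implies (\ref{window}).

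Suppose instead that $c\le8$, so that $\beta\le8$. If a sum below $2\theta$ is split in two, one
part is below $\theta$. Hence $u_k+v_k\le u_{\lfloor k/2\rfloor}+u_{\lceil k/2\rceil}$ for $k\ge2$.
Collecting the coefficients of each $u_k$ gives $\tau\le\sum_kr_k\pi_ku_k$, where
\bea
r_0&=&\beta,\qquad r_1=\beta+\beta^2/6-1,\nonumber\\
r_k&=&\frac{\pi_{2k-1}+2\pi_{2k}+\pi_{2k+1}}{\pi_k}-1\quad(k\ge2).
\eea
We have $r_k\le5\beta^2/12$ for all $k\ge1$. For $k=1$ this follows from $\beta-1\le\beta^2/4$.
Next,
\bea
r_2&=&\beta/3+\beta^2/6+\beta^3/60-1<0.33\,\beta^2,\nonumber\\
r_3&=&\beta^2/20+\beta^3/60+\beta^4/840-1<0.26\,\beta^2,\nonumber
\eea
where we used $\beta/3-1\le\beta^2/36$ and $\beta\le8$. For $k\ge3$, raising $k$ by one multiplies
each of the three ratios in $r_k$ by at most $\beta(k+1)/[2k(2k+1)]<1$, so $r_k\le r_3$.

If $\beta\le12/5$, then all $r_k\le\beta$ and $r_1\le\beta-1/25$, which gives (\ref{window}). The
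case $\beta>12/5$ cannot occur. There all $r_k\le5\beta^2/12$, so $\xi=c\alpha$ satisfies
$\beta-c\epsilon\le c\tau\le5\beta^2\xi/12$, and $\beta\xi>2.39$. Also, $S<\Theta$ requires that no
input be strong, so $\alpha+\tau\le e^{-ca}$. With (\ref{basic}) and (\ref{alpha}) this yields
\be
(\xi+\beta)e^{\xi}\le ce^{c\epsilon}+c\epsilon e^{\xi}<8.01 .
\ee
But $e^\xi\ge2\xi+0.6$ and $2\xi^2\ge2.8\xi-0.98$, so the left side is at least
\be
\Big(\xi+\frac{2.39}{\xi}\Big)(2\xi+0.6)\ge3.8+3.4\xi+\frac{1.434}{\xi}>8.2 .
\ee
This proves (\ref{window}) in all cases.

By (\ref{alpha}) we have $\beta\alpha\le b+\gamma$. Inequalities (\ref{basic}) and (\ref{window})
then give
\be
\tau-b\le\gamma+\epsilon,\qquad cb_0\le50\,e^c\gamma .
\label{rigid}
\ee
Thus faint nodes are rare, and an intermediate input almost always produces an intermediate output.
To use this, set $Z=0$ if $Y\le\theta$, $Z=1$ if $\theta<Y<\Theta$, and $Z=2$ if $Y=\Theta$. Let
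$M=\sum_jZ_j$, and consider the rule
\be
Z=\max(2-M,0).
\label{three}
\ee
Since $\Theta\le2\theta$, this rule can fail only if the root is bad, or has a faint input, or has
$\theta<S<\Theta$ and $Z\ne1$. These events have probabilities at most $\epsilon$, $cb_0$ and
$\tau-(b-b_0-\epsilon)$. By (\ref{rigid}) and $c>e$, the total is at most $70e^c\gamma$. Put
$s=\Lambda/20\le1/20$. Then (\ref{eps}) gives
\be
70\,ce^c\gamma=0.0021\,\Lambda^2<s^2 ,
\ee
so (\ref{three}) fails with probability less than $s^2/c$.

In the third step, let $U=c\PP(Z>0)$, $V=c\PP(Z=1)$ and $A=c\PP(M=0)=ce^{-U}$. If $M=0$, then
$S=0$ or some input is faint. Hence $A\le c\alpha+c^2b_0\le1+s^2$. Since $c\PP(M=1)=AV$, rule
(\ref{three}) gives $|U-V-A|\le s^2$ and $|V-AV|\le s^2$. Using $U=\ln c-\ln A$, we obtain in turn
\be
U\ge1+20s-s^2,\quad V\ge19.8s,\quad A\ge1-\frac{s}{19} .
\label{UVA}
\ee

Return to the pair of trees, and write $Q_{kl}=c\PP(Z=k,Z'=l)=Q_{lk}$ and $D=Q_{10}+Q_{20}\le U$.
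The inputs that have $Z>0$ in $T$, and are zero or absent in $T'$, are Poisson in number with mean
$(1-\rho)D+\rho U$. This mean runs continuously from $0$ to $U\ge1$, and we choose $\rho$ to make it
equal to $s$. Then $D\le s$, $\rho\le s$ and
\be
c\,\PP(M'=0<M)=A(1-e^{-s}).
\ee
It follows from (\ref{three}) that $Q_{12}\le As+2s^2\le1.2s$. Hence
$Q_{11}=V-Q_{10}-Q_{12}\ge17.6s$, and $(1-\rho)Q_{11}\ge16s$.

When (\ref{three}) holds in both trees, each of the following disjoint events forces $Z'>Z$:
(a) $M'=0<M$;
(b) the only input with $Z'_j>0$ is shared and has $(Z_j,Z'_j)=(2,1)$;
(c) the only input with $Z'_j>0$ is shared and has $(Z_j,Z'_j)=(1,1)$, and another input is nonzero
in $T$.
Adding their probabilities and using $c\PP(Z'>Z)=D+Q_{12}$, we get
\bea
D+Q_{12}+2s^2&\ge&A(1-e^{-s})\left[1+(1-\rho)Q_{11}\right]\nonumber\\
&&{}+A(1-\rho)Q_{12}.
\eea
By (\ref{UVA}), $A(1-e^{-s})\ge s(1-s)$ and $A(1-\rho)\ge1-2s$. Therefore
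\be
s+4.4s^2\ge s(1-s)(1+16s)\ge s+14s^2 ,
\ee
which is false because $s>0$. This proves (\ref{claim}), and with it (I).

Below the threshold, rest spreads from the nodes that have no inputs. To prove (II), set
$x_+=\phi(0)$ and $K_+=\infty$ for a saturating response. For the original response set $x_+=0.99$
and $K_+=10^{30}$, so that $K_+\phi(x_+)<3\cdot10^{-9}$. Let $\omega$ be the probability of having
more than $K_+$ inputs. Call a node {\em on} if $\liminf x\ge x_+$, and {\em off} if
$\limsup x\le\phi(x_+)$. A node with an on input is off. A node with at most $K_+$ inputs, all of
them off, is on. In both situations $\limsup x-\liminf x$ vanishes for a saturating response. For
the original response, which has $L=25$, it is below $10^{-7}$.

Let $y=\PP({\rm on})$ and $H(y)=e^{-cy}$. The two implications give $\PP({\rm not\ off})\le H(y)$
and $y\ge H(H(y))-\omega$. The probability that the root is in neither situation is at most
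\be
H(y)-H(H(y))+\omega .
\label{rest}
\ee
The derivative of $H\circ H$ is at most $c/e$, with equality at no more than one point. Let $y_*$ be
the fixed point of $H$. If $\omega=0$ and $c\le e$, it follows that $y\ge y_*$, and (\ref{rest}) is
not positive. If $c\le2.718$, it follows that $y\ge y_*-\omega/(1-c/e)$, and (\ref{rest}) is at most
$10^5\omega\le10^5(ce/K_+)^{K_+}$. This proves (II).

We next ask what kind of motion the active phase sustains. Call the activity {\em asynchronous} if
its population statistics settle in the following sense. For every continuous function of a finite
segment of $x_o$, and every fixed $t_0$, the averages for segments starting at $t$ and at $t+t_0$
differ by an amount tending to zero as $t\to\infty$. A network-wide rhythm would violate this
condition. Let $x'_o$ be the trajectory on $T'$. It describes a network with the same initial state
in which each entry of $G$ has been redrawn with probability $\rho$.

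(III) {\em Under the hypotheses of (I), either the activity is not asynchronous, or for every
$\rho>0$}
\be
\liminf_{t\to\infty}\int_t^{t+1}\EE\,(x_o-x'_o)^2\,dt'\ge\frac{\delta\eta^3}{12}.
\label{sens}
\ee

The bound does not depend on $\rho$. By contrast, when $x_o(t)$ converges almost surely, its limit
is a fixed function of $T$, and the late-time distance vanishes as $\rho\to0$.

To prove (III), assume asynchrony and fix $d$. Let ${\cal F}$ specify the shape of $T$ to depth $d$
and the initial values at depths less than $d$. Put $\bar x(t)=\EE[x_o(t)|{\cal F}]$. Given
${\cal F}$, the trajectories at depth $d$ are independent copies of $x_o$. Resetting all shallower
nodes to zero at time $t-R$ changes $x_o(t)$ by at most $e^{-R}\sum_{k<d}n_k(LR)^k/k!$. Up to this
error, $x_o(t)$ is a fixed continuous function of $n_d$ independent segments of length $R$. These
segments lie in a compact set of $1$-Lipschitz paths. By the Stone-Weierstrass theorem, asynchrony
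extends to continuous functions of several independent segments. Letting $t\to\infty$ and then
$R\to\infty$ gives $\bar x(t+t_0)-\bar x(t)\to0$ for each $t_0$.

An $\eta$-active path differs from any given constant by more than $\eta/2$ somewhere in $[t,t+1]$.
Since the path is $1$-Lipschitz, its integrated squared deviation from that constant is at least
$\eta^3/24$. Statement (I) and bounded convergence now give
\be
\liminf_{t\to\infty}\int_t^{t+1}\EE\,(x_o-\bar x)^2\,dt'\ge\frac{\delta\eta^3}{24}.
\label{deep}
\ee

We finish with a standard device from the theory of noise sensitivity~\cite{BKS}. Given ${\cal F}$,
the Hoeffding decomposition writes $x_o-\bar x$ as a sum of orthogonal terms, indexed by nonempty
sets $B$ of subtrees at depth $d$. Let $J$ be the set of nodes at depth $d$ that $T$ shares with
$T'$. Condition on ${\cal F}$, on its counterpart for $T'$, on which nodes to depth $d$ are shared,
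and on the pairs of subtrees at $J$. Then $x_o$ and $x'_o$ are independent, so their mean squared
difference is at least the sum of their conditional variances. The terms with $B\not\subseteq J$
make up the conditional fluctuation of $x_o$. A given $B$ lies in $J$ with probability at most
$(1-\rho)^d$, because a whole path of $d$ links must survive. By symmetry,
\be
\EE(x_o-x'_o)^2\ge2\left[1-(1-\rho)^d\right]\EE(x_o-\bar x)^2 .
\ee
Combining this with (\ref{deep}) and letting $d\to\infty$ proves (\ref{sens}).

Inequality (\ref{claim}) makes no reference to the equations of motion, so it applies to other
systems. Consider the Lotka-Volterra community of~\cite{MTB} on the same ER graph,
\be
\frac{dx_i}{dt}=x_i(1-x_i-wh_i)+\lambda ,
\label{LV}
\ee
with $x_i\in[0,2]$ and a small migration rate $\lambda>0$. Assume that $w>2$ and $e<c\le8$, or that
$w>K$ and $c>e$. Choose $\theta$ just below $(w-1)/w^2$, $\Theta$ just above $1/w$, and $\eta$
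small. Then $\theta+5K\eta<\Theta\le2\theta$, condition (\ref{range}) holds, and
\be
1-w(\theta+4K\eta)\ge\Theta+2\eta,\qquad w(\Theta-K\eta)\ge1 .
\ee

(IV) {\em For every $\lambda\le\eta^2$ and every initial law, a fraction at least $\delta$ of the
species in the large-network limit varies by more than $\eta$ in every time window of length
$\eta^{-1}\ln(1/\lambda)$.}

The limit exists because (\ref{local}) holds with $L=2w$ and an extra factor $2e^t$. Define $Y$ as
before, at the start $t$ of the window. Suppose that the root has at most $K$ inputs, and that
neither it nor any input varies by more than $\eta$ in the window. If $S\ge\Theta$ and
$x_o(t)>3\eta$, then $dx_o/dt\le-4\eta^2+\lambda\le-3\eta^2$ throughout, so $x_o$ falls by more than
$\eta$. If $S\le\theta$ and $x_o(t)<\Theta$, then $dx_o/dt\ge\eta x_o+\lambda$ throughout, so $x_o$
rises by at least $(1-\lambda)/\eta>\eta$. Both are impossible. The root is therefore good, and (IV)
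follows from (\ref{claim}) as (I) did. This proves the extensive fluctuations predicted
in~\cite{MTB} in the stated range, which includes their simulated example $c=4$, $w=3$.

In conclusion, large random networks with strong inhibition become collectively active at $p=e/N$.
For $N=200$ this is $p\approx0.0136$, close to the onset near $0.015$ reported in~\cite{Zhigulin}.
The activity needs no motifs, since the network upstream of a typical neuron is locally a tree. At
this density a fixed motif with $n$ nodes and $l>n$ links is present with probability only
$O(N^{n-l})$. All the chaotic motifs found in~\cite{Zhigulin} are of this kind, and those used there
to predict chaos require $p$ of order at least $N^{-8/11}$.

Several questions remain open. Our constants $\delta$ and $\eta$ are very small and have not been
optimized; their role is to be independent of time, network size and initial state. We have not
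proved that a Lyapunov exponent is positive, and (III) leaves open the alternative of a collective
rhythm. In finite networks we control times up to order $\ln N$. Such networks may still possess
stable equilibria, as the counts in~\cite{MTBD} indicate, and it would be interesting to know
whether reaching them takes exponentially long.

\end{document}
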